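\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\minG}{\delta^{V,\Omega}(G)}
\newcommand{\N}{\mathbb N}
\newcommand{\df}{d_{e/v}}
\newcommand{\Dom}{\operatorname{Dom}}

\title{Complete minors in graphs with countably many ends:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein and Zamora proved that if a graph has countably many ends, and if the degrees of its vertices and the relative degrees of its ends exceed $m$, then it contains a subdivision of $K^k$ or a finite subgraph of average degree greater than $m-k+1$. We give a short, self-contained proof. Assuming that both conclusions fail, we use extremal finite vertex sets to construct a ray that lies in none of the ends.
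\end{abstract}

\section{Introduction}

A finite graph with many edges per vertex cannot avoid large complete minors. The following bounds are due to Kostochka and to Thomason for minors, and to Bollob\'as and Thomason and to Koml\'os and Szemer\'edi for topological minors.

\begin{theorem}[see \cite{DBook}]\label{thm:finite}
For suitable constants $c_1,c_2$ and all $k\in\N$, every finite graph of average degree at least $c_1k\sqrt{\log k}$ has a $K^k$ minor, and every finite graph of average degree at least $c_2k^2$ contains a subdivision of $K^k$.
\end{theorem}

In infinite graphs no bound on the vertex degrees has this effect, as the regular trees show. Stein~\cite{Stein} recovered Theorem~\ref{thm:finite} for locally finite graphs by also bounding the \emph{relative degrees} of the ends.\footnote{A \emph{ray} is a one-way infinite path, and its subrays are its \emph{tails}. Two rays belong to the same \emph{end} of $G$ if, for every finite $S\subseteq V(G)$, they have tails in the same component of $G-S$. We write $\Omega(G)$ for the set of ends. The host graph $G$ is always non-empty, and other notation follows~\cite{DBook}.} Diestel~\cite{Diestel} studied variants of this notion, again for locally finite graphs, and proved a theorem of the same type for those with countably many ends. Stein and Zamora~\cite{SZ} defined the relative degree in arbitrary graphs, and their theorem is the subject of this note. We begin with their definitions.

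For an induced subgraph $H$ of $G$, let $\partial_eH$ be the set of edges between $H$ and $G-H$, and let $\partial_vH$ be the set of endvertices of these edges in $H$. Let $\Omega(H)$ be the set of ends of $G$ with a ray in $H$. If $H$ is connected, $\partial_vH$ is finite and $\omega\in\Omega(H)$, then $H$ is an \emph{$\omega$-region}. Given $U\subseteq V(G)$ and $\Omega'\subseteq\Omega(G)$, a vertex set $S$ with $U\not\subseteq S$ is a \emph{$U$--$\Omega'$ separator} if no component of $G-S$ that meets $U$ contains a ray of an end in $\Omega'$. The notation $(H_i)\to\omega$ means that $H_1,H_2,\ldots$ are distinct $\omega$-regions such that, for all $i$,
\begin{itemize}
\item $H_{i+1}\subseteq H_i-\partial_vH_i$, and
\item $\partial_vH_{i+1}$ is an inclusion-minimal $\partial_vH_i$--$\Omega(H_{i+1})$ separator.
\end{itemize}

Let $\Dom(\omega)$ be the set of vertices that dominate\footnote{A vertex $v$ \emph{dominates} $\omega$ if, for some ray $R\in\omega$ avoiding $v$, there are infinitely many $v$--$R$ paths that pairwise meet only in $v$.} the end $\omega$. If this set is infinite, the \emph{relative degree} $\df(\omega)$ is its cardinality. If it is finite, the rays of $\omega$ in $G_\omega:=G-\Dom(\omega)$ form an end $\hat\omega$ of $G_\omega$, and
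\[
\df(\omega):=|\Dom(\omega)|+\inf_{(H_i)\to\hat\omega}\ \liminf_{i\to\infty}\frac{|\partial_eH_i|}{|\partial_vH_i|},
\]
where regions, boundaries and separators are taken in $G_\omega$. Finally, $\minG$ is the infimum of all vertex degrees and all relative end degrees of $G$.

\begin{theorem}[Stein and Zamora \cite{SZ}]\label{thm:main}
Let $k\in\N$ and $m\in\mathbb Q$. Every graph $G$ with at most countably many ends and $\minG>m$ contains a subdivision of $K^k$ or a finite subgraph of average degree greater than $m-k+1$.
\end{theorem}

As in~\cite{SZ}, combining this with Theorem~\ref{thm:finite} gives the following.

\begin{corollary}
Let $G$ have at most countably many ends.
\begin{enumerate}[(a)]
\item If $\minG\geq c_1k\sqrt{\log k}+k$, then $G$ has a $K^k$ minor.
\item If $\minG\geq c_2k^2+k$, then $G$ contains a subdivision of $K^k$.
\end{enumerate}
\end{corollary}

Our aim is a simpler proof of Theorem~\ref{thm:main}. It consists of three short lemmas and a diagonal argument, and it uses only the definitions above. The argument also extends to graphs with fewer than $2^{\aleph_0}$ ends (Remark~\ref{rem:cont}).

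\section{Discussion of the proof}

Here we compare the new proof with the original one, which is the only other proof known to us, and say where its ingredients come from. Sections~\ref{sec:dom} and~\ref{sec:proof} can be read without this discussion.

\subsection{Cutting off all ends}

Stein and Zamora construct the dense subgraph. They first cut off the ends one after another, in a recursion that maintains seven properties \cite[Lemma~14]{SZ}. This requires showing that relative degrees survive each deletion \cite[Lemma~12]{SZ}. They then pass to the intersection of the resulting graphs \cite[Lemma~15]{SZ}, in which a second recursion grows a finite subgraph. To see that this recursion stops, they contract the boundaries of the deleted regions, apply K\H onig's infinity lemma, and expand the ray it provides.

None of these steps occurs below. We keep their idea that the boundary of a region can serve as a set of large average degree, and we keep two of their preliminary facts. Our Lemma~\ref{lem:TK} is \cite[Lemma~9]{SZ}, and our Lemma~\ref{lem:cut} is a form of \cite[Lemmas~8 and~13]{SZ}. Both are proved here in full.

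\subsection{Avoiding one end at a time}

Suppose that no finite subgraph has average degree greater than $d$. Then $2|E(G[X])|-d|X|$ has a maximum over the finite supersets $X$ of any given finite set. Once we have deleted a set $X$ attaining this maximum, the degree conditions show that cutting an end off a component always leaves infinitely many vertices of that component behind. So we can move on to a smaller component that avoids the end, and repeat. After each step the end just treated can be forgotten, and all degrees and ends are those of the original graph.

The maximisation is borrowed from model theory. It is the usual way of finding a finite self-sufficient superset in Hrushovski's predimension construction~\cite{Hru}; see~\cite{EHN} for an account in terms of sparse graphs. Nested sets that avoid countably many points in turn are familiar from the Baire category theorem, and threading a ray through nested components is a standard device for infinite graphs. Our contribution is the observation that these tools replace the construction in~\cite{SZ}.

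\section{Dominating vertices and separators}\label{sec:dom}

For an end $\omega$ and a finite set $S\subseteq V(G)$, let $C(S,\omega)$ be the component of $G-S$ in which the rays of $\omega$ have their tails. The \emph{average degree} of a finite non-empty set $A$ in a subgraph $H$ containing it is $|A|^{-1}\sum_{v\in A}\deg_H(v)$; this may be infinite.

Our first lemma disposes of ends with many dominating vertices.

\begin{lemma}\label{lem:TK}
If $k$ vertices dominate the same end $\omega$ of $G$, then $G$ contains a subdivision of $K^k$.
\end{lemma}

\begin{proof}
We link the pairs of these $k$ vertices one at a time. Let $S$ consist of the $k$ vertices and all vertices on the paths chosen so far. If $v$ is one of the $k$ vertices, then all but finitely many of the paths witnessing $v\in\Dom(\omega)$ avoid $S\setminus\{v\}$ and end in $C(S,\omega)$. So $v$ has a neighbour in $C(S,\omega)$. Hence the next pair can be linked by a path whose interior lies in $C(S,\omega)$.
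\end{proof}

The second lemma is the only place where the definition of $\df$ is used.

\begin{lemma}\label{lem:cut}
Let $\omega$ be an end of $G$, let $X\supseteq\Dom(\omega)$ be a finite vertex set, and let $d<\df(\omega)-|\Dom(\omega)|$ be rational. Then $C(X,\omega)$ contains a finite non-empty vertex set $F$ of average degree greater than $d$ in $G-C(X\cup F,\omega)$.
\end{lemma}

\begin{proof}
We construct a sequence $(H_i)\to\hat\omega$ in $G_\omega$. Fix a ray $R\in\hat\omega$, and let $S_0$ consist of $X\setminus\Dom(\omega)$ and one vertex of $R$.

Suppose we have a finite set $S_{i-1}$ that meets the component of $G_\omega$ containing $R$. Take a tail $R'$ of $R$ avoiding $S_{i-1}$, and a maximal family of $S_{i-1}$--$R'$ paths in $G_\omega$ that are disjoint outside $S_{i-1}$. This family is finite, since no vertex of $S_{i-1}$ dominates $\omega$. Its vertices outside $S_{i-1}$ meet every $S_{i-1}$--$R'$ path, so they include a minimal $S_{i-1}$--$\{\hat\omega\}$ separator $S_i$, which is non-empty. Let $K_i$ be the component of $G_\omega-S_i$ containing a tail of $R$, and put $H_i:=G[S_i\cup V(K_i)]$. Note that $H_i$ avoids $S_{i-1}$.

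By minimality, each $s\in S_i$ lies on an $S_{i-1}$--$K_i$ path with no other vertex in $S_i$. On this path the successor of $s$ lies in $K_i$, and its predecessor lies outside $H_i$. Thus $H_i$ is an $\hat\omega$-region with $\partial_vH_i=S_i$, and the construction can continue.

As $H_{i+1}$ is connected, avoids $S_i$ and contains a tail of $R$, it lies in $K_i=H_i-\partial_vH_i$. Similarly $H_1\subseteq C(X,\omega)$. Every ray in $H_i$ has a tail in $K_i$, so $S_i$ is an $S_{i-1}$--$\Omega(H_i)$ separator, and it is a minimal one because $\hat\omega\in\Omega(H_i)$. Hence $(H_i)\to\hat\omega$.

The definition of $\df(\omega)$ now gives an $i\geq1$ with $|\partial_eH_i|>d|S_i|$. Put $F:=S_i$. Since $K_i$ avoids $X$, it equals $C(X\cup F,\omega)$. All edges of $\partial_eH_i$ lie in $G-K_i$ and have an endvertex in $F$, so $F$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

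Call a finite set $X\subseteq V(G)$ \emph{$d$-saturated} if every finite non-empty set $A\subseteq V(G)\setminus X$ has average degree at most $d$ in $G[X\cup A]$. Sparse graphs have many such sets.

\begin{lemma}\label{lem:sat}
Let $d\in\mathbb Q$, and suppose that no finite subgraph of $G$ has average degree greater than $d$. Then every finite set $S\subseteq V(G)$ is contained in a $d$-saturated set.
\end{lemma}

\begin{proof}
For finite $X\subseteq V(G)$ put $f(X):=2|E(G[X])|-d|X|$. The values of $f$ are at most $0$, and they have a common denominator. So among the finite supersets of $S$ there is a set $X$ that maximises $f$. For every finite $A\subseteq V(G)\setminus X$,
\begin{align*}
\sum_{v\in A}\deg_{G[X\cup A]}(v)&\leq 2|E(G[X\cup A])|-2|E(G[X])|\\
&=f(X\cup A)-f(X)+d|A|\ \leq\ d|A|.\qedhere
\end{align*}
\end{proof}

It remains to carry out the diagonal argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
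Put $d:=m-k+1$, and suppose that $G$ contains neither a subdivision of $K^k$ nor a finite subgraph of average degree greater than $d$. Then $k\geq1$, so all vertices have degree greater than $d$, and hence $G$ is infinite. By Lemma~\ref{lem:TK}, every end $\omega$ has $|\Dom(\omega)|\leq k-1$, and so $d<\df(\omega)-|\Dom(\omega)|$. List the ends as $\omega_1,\omega_2,\ldots$. If the list is finite or empty, treat each missing $\omega_n$ as having no rays and no dominating vertices.

For each $n\geq1$ we choose a $d$-saturated set $X_n\supseteq\Dom(\omega_n)$, a component $C_n$ of $G-X_n$ and a vertex $x_n\in C_n$, in such a way that
\begin{equation}\label{eq:nest}
C_{n+1}\subseteq C_n-x_n\quad\text{and}\quad C_{n+1}\text{ contains no ray of }\omega_n.
\end{equation}
Lemma~\ref{lem:sat} provides $X_1$, and we pick $C_1$ and $x_1$ arbitrarily.

Suppose $X_n$, $C_n$ and $x_n$ are given. If $C_n$ contains a ray of $\omega_n$, apply Lemma~\ref{lem:cut} to $\omega_n$ and $X_n$ to obtain a set $F\subseteq V(C_n)$, and put $K:=C(X_n\cup F,\omega_n)$. Otherwise let $F$ and $K$ be empty. In both cases $A:=V(C_n-K)$ is non-empty and contains $F$, and every ray of $\omega_n$ in $C_n$ has a tail in $K$.

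We claim that $A$ is infinite. The vertices of $A\setminus F$ have no neighbour in $K$, so their degrees in $G-K$ exceed $d$. The average degree of $F$ in $G-K$ also exceeds $d$, unless $F$ is empty. Moreover, all neighbours in $G-K$ of vertices of $A$ lie in $X_n\cup A$. So if $A$ were finite, it would have average degree greater than $d$ in $G[X_n\cup A]$, although $X_n$ is $d$-saturated. This proves the claim.

By Lemma~\ref{lem:sat}, there is a $d$-saturated set
\[
X_{n+1}\supseteq X_n\cup F\cup\{x_n\}\cup\Dom(\omega_{n+1}).
\]
As $A$ is infinite, some component $C_{n+1}$ of $G-X_{n+1}$ meets $A$. This component avoids $X_n\cup F\cup\{x_n\}$, so it lies in $C_n-x_n$ and is disjoint from $K$. Thus \eqref{eq:nest} holds. Let $P_n$ be a shortest path in $C_n$ from $x_n$ to $C_{n+1}$, and let $x_{n+1}$ be its last vertex. This completes the recursion.

The paths $P_n-x_{n+1}$ are non-empty and lie in the pairwise disjoint graphs $C_n-C_{n+1}$. Hence $P_1P_2P_3\ldots$ is a ray. It has a tail in every $C_{n+1}$, so by \eqref{eq:nest} it belongs to no $\omega_n$, a contradiction.
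\end{proof}

\begin{remark}\label{rem:cont}
Theorem~\ref{thm:main} remains true if we assume only that $|\Omega(G)|<2^{\aleph_0}$. Suppose again that both conclusions fail, and call a component of $G-X$ a \emph{part} if $X$ is $d$-saturated. The argument for the claim, with $F$ and $K$ empty, shows that every part is infinite. So by Lemma~\ref{lem:sat}, for every part $C$ and every $x\in C$ there is a part inside $C-x$. Concatenating paths as above, we find a ray in $C$, belonging to an end $\omega$, say.

Enlarge the set defining $C$ to a $d$-saturated set $X'$ containing $x$ and $\Dom(\omega)$. The recursion step, applied to $X'$, $C(X',\omega)$ and $\omega$, gives a $d$-saturated set $X''\supseteq X'$ and a component of $G-X''$ inside $C-x$ with no ray of $\omega$. Another component of $G-X''$ inside $C-x$ is $C(X'',\omega)$. Thus at every step of the construction of the ray we can choose between two parts that are separated by a finite set. Different sequences of choices give rays in different ends, so $|\Omega(G)|\geq2^{\aleph_0}$.
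\end{remark}

\end{document}
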